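\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vu}{\vec{u}}
\newcommand{\bp}{\overline{p}}
\newcommand{\mm}{\underline{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}[1]{\langle #1\rangle}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
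\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\width}{w}

\begin{document}

\title[The width of tilting bundles]{Width and rank of tilting bundles on weighted projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of a tilting bundle on a weighted projective line is the largest difference between the slopes of two indecomposable summands. It is at most $\bp$, the least common multiple of the weights. We prove that only the twists of the canonical tilting bundle attain this bound. Barot, Kussin and Lenzing had shown this for tame lines and expected it for wild ones. We also find the second largest width. We then determine the order of magnitude of the largest width of a tilting bundle whose summands all have rank at least $r$. On a fixed tubular or wild line it is $r^{-2}$ or $r^{-1}$, depending on the weights. Over all lines, and after division by $\bp$, it is $r^{-1}\exp(\Theta(\sqrt{\log r}))$.
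\end{abstract}

\maketitle

\section{Introduction}

Since the work of Geigle and Lenzing \cite{GL87}, Ringel's canonical algebras \cite{Ri} have been understood as the endomorphism rings of one particular tilting bundle $T_\can$ on a weighted projective line $\XX$. Arbitrary tilting bundles give the concealed-canonical algebras, and one would like to know what singles out $T_\can$ among them.

Barot, Kussin and Lenzing \cite{BKL} gave a series of answers in terms of maximality. One of them concerns the \emph{width}, the length of the interval spanned by the slopes of the indecomposable summands. They proved that $T_\can$ has maximal width, and that this property characterizes it up to twist if $\XX$ is domestic or tubular \cite[Theorem~2.5]{BKL}. For wild lines they stated the same as an expectation. They confirmed it when the extreme slopes belong to line bundles that form a source and a sink of the quiver \cite[Proposition~2.6]{BKL}. At the other end of the scale, they constructed on each non-domestic line a sequence of tilting bundles whose summands have ranks tending to infinity and whose widths tend to zero \cite[Theorem~6.7]{BKL}.

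We prove the characterization by maximal width for every weight type, together with the exact gap below the maximum. We further show that large rank always forces small width, and we find the optimal rate, both for each single line and uniformly in the weights.

Our tools are known ones. We use the Riemann-Roch formula with local multiplicities, familiar for parabolic bundles (compare \cite{BH}), and Crawley-Boevey's analogue of Kac's theorem \cite{CB10}. The uniform upper bound comes from a quantitative study of Katz's reduction algorithm \cite{Ka}, in the root-theoretic form of \cite{CB03,Os}. The examples on a fixed line refine the construction in \cite[Section~6]{BKL}.

The results are stated in Section~\ref{sect:results}, and Section~\ref{sect:setup} fixes the notation. Section~\ref{sect:proofs} treats the two largest widths and the upper bounds on a fixed line. The uniform upper bound is proved in Section~\ref{sect:roots}. Section~\ref{sect:examples} contains the two constructions that give the lower bounds. For background we refer to \cite{GL87,GL91} and \cite[Section~3]{BKL}.

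\section{Extremal properties of the width}\label{sect:results}

The base field is algebraically closed. Let $\XX$ be a weighted projective line with weights $p_1,\ldots,p_t\geq2$. We assume $t\geq1$, since on the ordinary projective line every tilting bundle is a twist of the canonical one. We write $\bp$ for the least common multiple of the weights, $p_{\max}$ for their maximum, and $\chi_\XX=2-\sum_i(1-1/p_i)$. The Picard group $\LL$ has generators $\vx_i$ with $p_i\vx_i=\vc$, and $T_\can=\bigoplus_{0\leq\vx\leq\vc}\Oo(\vx)$. The degree is normalized by $\deg\Oo(\vx_i)=\bp/p_i$, and $\mu=\deg/\rk$ is the slope.

Tilting objects are taken to be multiplicity-free. For a bundle $T$ with indecomposable summands $T_a$ we put
$$
\width(T)=\max_a\mu T_a-\min_a\mu T_a,\qquad r(T)=\min_a\rk T_a .
$$

\subsection*{Maximal width}
The first theorem removes the hypothesis $\chi_\XX\geq0$ from \cite[Theorem~2.5]{BKL} and sharpens the conclusion.

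\begin{thm}[Maximal and second largest width]\label{thm:max}
Let $T$ be a tilting bundle on a weighted projective line of arbitrary Euler characteristic.
\begin{enumerate}[\upshape (i)]
\item We have $\width(T)=\bp$ if and only if $T$ is a line bundle twist of $T_\can$.
\item For every other $T$ we have
$$\width(T)\leq\bp-\bp/p_{\max}.$$
Equality holds if and only if $T$ has a summand $L\oplus L(\vc-\vx_i)$ with $L$ a line bundle and $p_i=p_{\max}$.
\item The bound in {\upshape(ii)} is attained whenever $t\geq2$.
\end{enumerate}
\end{thm}

\subsection*{Width and rank on a fixed line}
For $\chi_\XX>0$ the ranks of indecomposable bundles are bounded. For $\chi_\XX\leq0$ we consider
$$
W_\XX(r)=\sup\{\width(T)/\bp\mid T\text{ a tilting bundle on }\XX\text{ with } r(T)\geq r\}.
$$
We write $f\asymp g$ if $f/g$ lies between two positive constants for all large $r$. The constants may depend on the weights.

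\begin{thm}[Decay on a fixed line]\label{thm:fixed}
Every tilting bundle $T$ with $r(T)\geq r$ satisfies
\begin{equation}\label{eq:explicit}
\frac{\width(T)}{\bp}\leq\frac{\sqrt{p_1+\cdots+p_t}}{r}+\frac1{r^2}.
\end{equation}
Assume $\chi_\XX\leq0$. If $\XX$ is tubular or all weights equal two, then $W_\XX(r)\asymp r^{-2}$. In all other cases $W_\XX(r)\asymp r^{-1}$.
\end{thm}

\subsection*{Width and rank for varying weights}
Let $W(r)$ be the supremum of $\width(T)/\bp$ over all weighted projective lines and all tilting bundles with $r(T)\geq r$. The bound of \cite{BKL} reads $W(r)\leq1$. The true size of $W(r)$ is $r^{-1+o(1)}$, but $rW(r)$ grows faster than any power of $\log r$.

\begin{thm}[Uniform decay]\label{thm:uniform}
There are absolute constants $c_1,c_2>0$ such that, for all large $r$,
$$
\frac{e^{c_1\sqrt{\log r}}}{r}\leq W(r)\leq\frac{e^{c_2\sqrt{\log r}}}{r}.
$$
\end{thm}

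We do not determine the best values of $c_1$ and $c_2$.

\section{The set-up}\label{sect:setup}

\subsection{Line bundles}
The category $\coh\XX$ is hereditary, with Euler form $\eul{E,F}=\dim\Hom(E,F)-\dim\Ext^1(E,F)$. Its Grothendieck group is generated by line bundles. If $\vy-\vx=\sum_il_i\vx_i+l\vc$ with $0\leq l_i<p_i$, then $\eul{\Oo(\vx),\Oo(\vy)}=l+1$. Moreover
\begin{equation}\label{eq:extline}
\Ext^1(\Oo(\vx),\Oo(\vy))=0\iff\vx-\vy\leq\vc .
\end{equation}
For these facts see \cite{GL87}.

\subsection{Multiplicities and Riemann-Roch}
An \emph{array} is a family of real numbers $\xi=(\xi_{ij})$ with $1\leq i\leq t$ and $0\leq j<p_i$. The index $i$ labels the \emph{rows}. We write $e_{ij}$ for the standard basis, $\xi\cdot\xi'$ for the standard scalar product, $\|\xi\|$ for the Euclidean norm, and $\|\xi\|_1=\sum|\xi_{ij}|$. Let $V$ be the space of arrays whose rows all have the same sum, denoted $\rk\xi$. On $V$ we use the bilinear forms
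$$
(\xi,\xi')=\xi\cdot\xi'-(t-2)\rk\xi\,\rk\xi',\qquad
d(\xi,\xi')=\sum_{i,j,l}\xi_{ij}\,\xi'_{il}\Bigl\{\frac{l-j}{p_i}\Bigr\},
$$
where the braces denote the fractional part. If one argument has rank zero, then $(-,-)$ is the standard scalar product.

Let $S_{ij}$ be the simple quotient of $\Oo(j\vx_i)$ at the $i$-th exceptional point. For a sheaf $E$ put $m_{ij}(E)=\eul{E,S_{ij}}$. The array $\mm(E)=(m_{ij}(E))$ lies in $V$ and has rank $\rk E$. For $E=\Oo(\sum_il_i\vx_i+l\vc)$ with $0\le l_i<p_i$ it equals $\sum_ie_{il_i}$. If $E\neq0$ is a bundle, its entries are non-negative, and we set $\pi_E=\mm(E)/\rk E$.

\begin{lem}
For non-zero bundles $E$ and $F$ we have
\begin{gather}
\frac{\eul{E,F}}{\rk E\,\rk F}=1+\frac{\mu F-\mu E}{\bp}-d(\pi_E,\pi_F),\label{eq:RR}\\
\eul{E,F}+\eul{F,E}=(\mm(E),\mm(F)).\label{eq:sym}
\end{gather}
\end{lem}

\begin{proof}
After multiplication by $\rk E\,\rk F$, both sides of \eqref{eq:RR} are bilinear in the classes of $E$ and $F$. For $E=\Oo(\vx)$ and $F=\Oo(\vy)$ as above, the right hand side is $1+(l+\sum l_i/p_i)-\sum l_i/p_i=l+1$. This proves \eqref{eq:RR}. Formula \eqref{eq:sym} follows because $\{a\}+\{-a\}=1$ for $a\notin\ZZ$.
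\end{proof}

\subsection{Real roots}
The integral arrays in $V$, with the form $(-,-)$, are the root lattice of the star whose arms have $p_1-1,\ldots,p_t-1$ vertices. The simple roots are $\sum_ie_{i0}$ for the centre and $e_{ij}-e_{i,j-1}$, $1\leq j<p_i$, for the arms. The corresponding coordinates of $\xi$ are $\rk\xi$ and $\xi_{ij}+\cdots+\xi_{i,p_i-1}$.

The reflections belonging to the arms generate all permutations within the rows. Hence each array with one entry $1$ in every row and zeros elsewhere is a real root. Also, a real root of positive rank has non-negative entries, since it remains a positive root under these permutations.

By \cite[Theorem~1]{CB10}, the array of an indecomposable bundle is a root of the star. If $E$ is an exceptional bundle, for instance an indecomposable summand of a tilting bundle, then $\mm(E)$ is therefore a real root by \eqref{eq:sym}.

\begin{lem}\label{lem:spread}
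Let $\al$ be a real root of rank $r\geq2$, and let $M_i$ be the largest entry in the $i$-th row of $\pi=\al/r$. Then $\sum_i(1-M_i)\geq1+1/r$.
\end{lem}

\begin{proof}
The equation $(\al,\al)=2$ says that $\sum_i(1-\sum_j\pi_{ij}^2)=2-2/r^2$. Non-zero entries of $\pi$ are at least $1/r$, and either $M_i=1$ or $M_i\leq1-1/r$. Thus
$$
1-\sum_j\pi_{ij}^2\leq1-M_i^2-\frac{1-M_i}{r}\leq(1-M_i)\Bigl(2-\frac2r\Bigr).
$$
Now sum over $i$.
\end{proof}

\subsection{H\"ubner reflections}\label{ssect:huebner}
Let $M\oplus E$ be a tilting sheaf with $E$ indecomposable. By \cite{Hu}, see also \cite[Section~3.10]{BKL}, there is exactly one other indecomposable $E^*$ such that $M\oplus E^*$ is tilting. The sheaves $E$ and $E^*$ are the end terms of a short exact sequence with middle term in $\add M$. If the minimal right $\add M$-approximation of $E$ is surjective, then $E^*$ is its kernel. For tilting modules over a hereditary algebra the kernel of such a surjective approximation is likewise an indecomposable complement of $M$, see \cite{HU}.

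\section{Proofs for a fixed line}\label{sect:proofs}

\subsection{Maximal width}

\begin{prop}\label{prop:pair}
Let $E$ and $F$ be exceptional bundles with $\Ext^1(F,E)=0$ and $\mu F-\mu E\geq\bp-\bp/p_{\max}$. Then $E$ is a line bundle, and $F$ is $E(\vc)$ or $E(\vc-\vx_i)$ with $p_i=p_{\max}$.
\end{prop}

\begin{proof}
Since $\eul{F,E}\geq0$, formula \eqref{eq:RR} gives $d(\pi_F,\pi_E)\leq1/p_{\max}$. Each fractional part with $l\neq j$ in the definition of $d$ is at least $1/p_{\max}$. Hence
$$
\sum_i\Bigl(1-\sum_j(\pi_E)_{ij}(\pi_F)_{ij}\Bigr)\leq1 .
$$
The inner sum is at most the largest entry in the $i$-th row of $\pi_E$, and the same holds for $\pi_F$. By Lemma~\ref{lem:spread} both bundles have rank one. Write $F=E(\vc-\vu)$. Then $\vu\geq0$ by \eqref{eq:extline}, and $\deg\Oo(\vu)\leq\bp/p_{\max}$. So $\vu=0$, or $\vu=\vx_i$ with $p_i=p_{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
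Twists of $T_\can$ have width $\bp$. We apply Proposition~\ref{prop:pair} to summands of minimal and maximal slope. For (i) and (ii) it then remains to show that a tilting bundle $T$ with summand $\Oo\oplus\Oo(\vc)$ equals $T_\can$.

Let $E$ be an indecomposable summand of such a $T$. By \eqref{eq:RR} and \eqref{eq:sym},
$$
0\leq\frac{\eul{\Oo(\vc),E}+\eul{E,\Oo}}{\rk E}=(\pi_\Oo,\pi_E)-1=1-\sum_i\bigl(1-(\pi_E)_{i0}\bigr).
$$
By Lemma~\ref{lem:spread}, $E$ is a line bundle $\Oo(\vx)$, and \eqref{eq:extline} gives $0\leq\vx\leq\vc$. Thus $T$ is a summand of $T_\can$, and hence equal to it.

For (iii) we reflect $T_\can$ at $\Oo(\vc)$. Since $t\geq2$, the new summand is the kernel of the surjection $\bigoplus_i\Oo(\vc-\vx_i)\to\Oo(\vc)$. It is a bundle of slope
$$
\bp\Bigl(1-\frac1{t-1}\sum_i\frac1{p_i}\Bigr)\in[\,0,\ \bp-\bp/p_{\max}\,].
$$
The slopes of the other summands lie in the same interval and include both of its end points.
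\end{proof}

\subsection{Upper bounds in terms of the rank}

\begin{lem}\label{lem:close}
Let $E$ and $F$ be exceptional bundles with no extensions in either direction, and let $r=\rk E\leq\rk F$. Put $z=\pi_F-\pi_E$ and $\Delta=(\mu F-\mu E)/\bp$. Then:
\begin{enumerate}[\upshape (i)]
\item $0\leq(\pi_E,\pi_F)\leq2/r^2$ and $\|z\|\leq2/r$;
\item $\Delta\leq r^{-2}-d(z,\pi_E)$ and $-\Delta\leq r^{-2}-d(\pi_E,z)$;
\item $|\Delta|\leq r^{-2}+\|z\|_1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:sym} we have $(\pi_E,\pi_F)\geq0$. Since $z$ has rank zero,
$$\|z\|^2=(z,z)=2/r^2+2/(\rk F)^2-2(\pi_E,\pi_F),$$
which gives (i). For (ii), apply \eqref{eq:RR} to $\eul{F,E}\geq0$ and $\eul{E,F}\geq0$, and use $1-d(\pi_E,\pi_E)=r^{-2}$. Finally, $d(z,\pi_E)$ and $d(\pi_E,z)$ are linear combinations of the $z_{ij}$ with coefficients in $[0,1]$, and the $z_{ij}$ sum to zero. This gives (iii).
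\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}, upper bounds]
Apply the lemma to two summands of extreme slope, named so that $\rk E\leq\rk F$. All bounds to be proved decrease in $r$, so we may assume $r=\rk E$. Parts (i) and (iii) and the Cauchy-Schwarz inequality yield \eqref{eq:explicit}.

If all weights equal two, then $d(z,\pi_E)=d(\pi_E,z)=-\frac12(z,\pi_E)$. This is non-negative by (i), so $|\Delta|\leq r^{-2}$ by (ii).

Now let $\XX$ be tubular, and let $u$ be the array with $u_{ij}=1/p_i$. Then $\|\pi_E-u\|^2=2/r^2-\chi_\XX=2/r^2$. Since the rows of $z$ sum to zero, $d(z,u)=d(u,z)=0$. So we may replace $\pi_E$ by $\pi_E-u$ in (ii), and obtain $|\Delta|=O(r^{-2})$.
\end{proof}

\section{An estimate for real roots}\label{sect:roots}

In this section all constants, including those implied by $O(-)$, are absolute. In particular they do not depend on the star.

\begin{prop}\label{prop:roots}
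There is a constant $C$ such that any two real roots $\al,\be$ with $(\al,\be)\geq0$ and $1\leq r=\rk\al\leq\rk\be$ satisfy
$$
\Bigl\|\frac{r}{\rk\be}\,\be-\al\Bigr\|_1\leq Ce^{C\sqrt{\log r}} .
$$
\end{prop}

In the situation of Lemma~\ref{lem:close} this gives $|\Delta|\leq r^{-2}+Cr^{-1}e^{C\sqrt{\log r}}$. The right hand side is eventually decreasing in $r$, so the upper bound in Theorem~\ref{thm:uniform} follows.

To prove the proposition we lower the rank of $\al$ by reflections and follow the effect on the norm. Katz's algorithm may need very many steps of little effect. We first locate these steps, so that they can be treated in blocks.

\subsection{Katz steps and cusps}
Let $\al$ be a real root of rank $r\geq2$, with $\pi$ and $M_i$ as in Lemma~\ref{lem:spread}. Let $\ell$ be a real root of rank one that marks a largest entry in each row of $\al$. Writing $(\pi,\ell)=(\pi,\pi)+\pi\cdot(\ell-\pi)$ we find
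\begin{equation}\label{eq:kappa}
\kappa:=(\pi,\ell)=2-\sum_i(1-M_i)=\frac2{r^2}+\sum_{i,j}\pi_{ij}(M_i-\pi_{ij})>0 .
\end{equation}
We call the reflection in $\ell$ a \emph{Katz step} for $\al$. It sends $\al$ to a root of rank $(1-\kappa)r$, which is positive by Lemma~\ref{lem:spread}.

A \emph{cusp} consists of numbers $n_i\in\{1,2,\ldots\}\cup\{\infty\}$ with $\sum_i(1-1/n_i)=2$ and, for each finite $n_i$, a set of $n_i$ \emph{heavy} positions in row $i$. The other positions of such a row are \emph{light}. Rows with $n_i=\infty$ are called \emph{infinite}. The numbers $n_i>1$ form one of the sequences
$$
(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6),\quad(2,2,\infty),\quad(\infty,\infty).
$$
Heavy positions in rows with $n_i>1$ are called \emph{active}. There are at most $11$ of them.

Given a cusp, let $v$ be the array with $1/n_i$ in the heavy positions of row $i$ and zeros elsewhere. For $\xi\in V$ put $\bar\xi=\xi-(\rk\xi)v$, and define the \emph{level}
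$$
\la(\xi)=\sum_{(i,j)\text{ light}}\frac{\xi_{ij}}{n_i}.
$$
We have $v\cdot v=t-2$ and $\la(\xi)=-v\cdot\bar\xi$. Consequently
\begin{equation}\label{eq:cusp}
(\xi,\xi')=\bar\xi\cdot\bar\xi'-\la(\xi)\rk\xi'-\la(\xi')\rk\xi .
\end{equation}
We fix $\eps=10^{-3}$.

\begin{lem}\label{lem:dichotomy}
There is a constant $0<\eta\leq1/2$ such that each real root $\al$ of rank $r\geq2$ satisfies $\kappa\geq\eta$ or admits a cusp with $\la(\al)\leq\eps r/2$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of roots, on varying stars, which admit no such cusp and for which $\kappa\to0$.

A row with $M_i\geq2/3$ contributes at least $(1-M_i)/3$ to the last sum in \eqref{eq:kappa}. So the sum of $1-M_i$ over all these rows tends to zero. For them we take $n_i=1$ and declare the position of the largest entry heavy.

Since $\sum_i(1-M_i)<2$, at most five rows remain. We arrange each of them in decreasing order and extend it by zeros. Passing to a subsequence, we may assume that their number is constant and that each entry $\pi_{ij}$ converges. If $M_i\to0$, put $n_i=\infty$. Otherwise \eqref{eq:kappa} shows that each entry of the row tends to $0$ or to $\lim M_i$. Declare the finitely many positions of the second kind heavy, and let $n_i$ be their number. Eventually all light entries of the row are at most $M_i/2$, so their sum is at most $2\kappa/M_i$ and tends to zero. In particular $M_i\to1/n_i$.

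In the limit, $\sum_i(1-M_i)=2-\kappa$ becomes $\sum_i(1-1/n_i)=2$. We have thus obtained cusps with $\la(\al)/r\to0$, a contradiction.
\end{proof}

\subsection{Lowering the rank}
Let $g$ be an element of the Weyl group, and let $\al$ and $\al'=g\al$ be real roots of positive ranks $r$ and $r'$. For $\zeta\in V$ of rank zero there is a unique $\sigma\in\RR$ such that
$$\zeta'=g(\zeta+\sigma\al)$$
has rank zero. We call $\zeta'$ the \emph{transport} of $\zeta$. Define $N\geq0$ by $N^2=\|\zeta\|^2+(\al,\zeta)^2$, and define $N'$ in the same way from $\al'$ and $\zeta'$. Then $N'^2=N^2+6\sigma(\al,\zeta)+6\sigma^2$, and so
\begin{equation}\label{eq:N}
N'\leq N+3|\sigma| .
\end{equation}

Call $\al$ \emph{terminal} if its rows with more than one non-zero entry contain at most $11$ non-zero entries altogether. Roots of rank one are terminal.

\begin{lem}\label{lem:reduction}
Let $\al$ be a real root of positive rank $r$ that is not terminal. Then there is an element $g$ with $1\leq r'\leq(1-\eta)r$ such that, for each $\zeta$ of rank zero,
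\begin{gather}
N'\leq\bigl(1+O(1/r')\bigr)N,\label{eq:red1}\\
\|\zeta\|_1\leq\|\zeta'\|_1+O\Bigl(\min\bigl\{N+\|\zeta'\|_1,\ N\sqrt{r/r'}\,\bigr\}\Bigr).\label{eq:red2}
\end{gather}
\end{lem}

\begin{proof}
We distinguish the two cases of Lemma~\ref{lem:dichotomy}.

\emph{Case (a): $\kappa\geq\eta$.} Let $g$ be a Katz step, so that $r'=(1-\kappa)r$. The array $\ell-\pi$ has rank zero, and \eqref{eq:kappa} gives
$$
\frac{r'}{r}\leq\|\ell-\pi\|^2=\frac{2r'}{r}+\frac2{r^2}\leq4,\qquad\|\ell-\pi\|_1=2(2-\kappa)\leq4 .
$$
Hence $(\zeta,\ell)=(\zeta,\al)/r+\zeta\cdot(\ell-\pi)$ has absolute value at most $3N$. Since $\sigma=(\zeta,\ell)/r'$, we get \eqref{eq:red1} from \eqref{eq:N}.

The array $\zeta$ is the element of rank zero in $g\zeta'+\RR\al$, that is,
$$\zeta=\zeta'-(\zeta',\ell)(\ell-\pi).$$
The number $|(\zeta',\ell)|=|\zeta'\cdot\ell|$ is at most $\|\zeta'\|_1$. It also equals $\|\zeta-\zeta'\|/\|\ell-\pi\|$, which is at most $(N+N')\sqrt{r/r'}$. This proves \eqref{eq:red2}.

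\emph{Case (b): there is a cusp with $\la:=\la(\al)\leq\eps r/2$.}

\emph{Step 1: the choice of $g$.} By \eqref{eq:cusp} we have $\|\bar\al\|^2=2+2\la r$. If $\la=0$, then $\al$ vanishes in the light positions and has at most two non-zero entries in infinite rows, so it is terminal. Hence $\la\geq1/6$.

Let $\gamma$ be a real root of level $\la$ and rank $u\geq\la/(2\eps)$. Then $\la u\geq1$, and so
\begin{equation}\label{eq:gamma}
\|\bar\gamma\|\leq2\sqrt{\la u}.
\end{equation}
If even $u\geq\la/\eps$, then $\|\bar\gamma\|<u/12$. So the heavy entries of $\gamma$ are larger than $u/12$, and the light ones are smaller. The root $\ell$ of a Katz step for $\gamma$ therefore has level zero, and $\|\bar\ell\|^2=2$. This step preserves the level and lowers the rank by $(\gamma,\ell)=\bar\gamma\cdot\bar\ell-\la<u/2$.

Starting from $\al$, we perform Katz steps until the rank falls below $\la/\eps$. Let $g$ be their composition. Then
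\begin{equation}\label{eq:level}
\la/(2\eps)<r'<\la/\eps\leq r/2 .
\end{equation}
In particular $\la$ and $r'$ agree up to bounded factors.

\emph{Step 2: proof of \eqref{eq:red1}.} Put $\theta=\la(\zeta)/\la$, $\xi=\zeta-\theta\al$ and $\xi'=g\xi$. Both $\xi$ and $\xi'$ have level zero. By \eqref{eq:cusp} we have $r\la(\zeta)=\bar\al\cdot\zeta-(\al,\zeta)$. With \eqref{eq:gamma} and \eqref{eq:level} this yields
\begin{equation}\label{eq:theta}
\theta=O(N/\sqrt{rr'}),\qquad\rk\xi=-\theta r=O(N\sqrt{r/r'}).
\end{equation}
It follows that $\|\bar\xi'\|^2=\|\bar\xi\|^2=(\xi,\xi)=O(N^2)$ and $(\al',\xi')=(\al,\xi)=O(N)$. Using \eqref{eq:cusp} and \eqref{eq:gamma} again, we get
$$\la\rk\xi'=\bar\al'\cdot\bar\xi'-(\al',\xi')=O(r'N),$$
so $\rk\xi'=O(N)$. Therefore $\sigma=-\theta-(\rk\xi')/r'=O(N/r')$, and \eqref{eq:red1} follows from \eqref{eq:N}.

\emph{Step 3: we have $\|\bar\xi\|_1=\|\bar\xi'\|_1+O(N)$.} By \eqref{eq:cusp}, the array $\bar\xi'$ arises from $\bar\xi$ by the Euclidean reflections in the vectors $\bar\ell$ of Step~1. These vectors are supported on the active positions and the infinite rows.

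If there is no infinite row, only the active entries change, and there are at most $11$ of these, each of size $O(N)$. For type $(\infty,\infty)$, each $\bar\ell$ is a sum of two standard basis vectors, so each reflection is a signed permutation of the entries.

For type $(2,2,\infty)$, let $f_1,f_2$ be the basis vectors at the active positions of one row, and $f_3,f_4$ those of the other. The vectors $\frac12(f_1-f_2)\pm\frac12(f_3-f_4)$ are orthonormal. Extend them to an orthonormal basis of the span of $f_1,\ldots,f_4$, and keep all other standard basis vectors. Each $\bar\ell$ is a signed sum of two members of the new basis, so each reflection is a signed permutation of the new coordinates. The $1$-norms in the two bases differ by at most twice the Euclidean norm. This proves the claim.

\emph{Step 4: proof of \eqref{eq:red2}.} Since $\zeta$ and $\zeta'$ have rank zero,
$$
\zeta=\bar\xi+\theta\bar\al,\qquad\zeta'=\bar\xi'-\frac{\rk\xi'}{r'}\,\bar\al' .
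$$
For $\gamma$ as in \eqref{eq:gamma}, the light positions contribute at most $6\la$ to $\|\bar\gamma\|_1$. The heavy positions that are not active contribute at most $\la$, the active ones $O(\sqrt{\la u})$, and each infinite row $u$. Hence $\|\bar\al'\|_1=O(r')$, and $\|\zeta'-\bar\xi'\|_1=O(N)$. By Step~3,
$$\|\bar\xi\|_1\leq\|\zeta'\|_1+O(N).$$
It remains to bound $\|\theta\bar\al\|_1$. If there is no infinite row, then $\|\bar\al\|_1=O(\sqrt{rr'})$, and \eqref{eq:theta} gives $\|\theta\bar\al\|_1=O(N)$. Otherwise $\|\theta\bar\al\|_1=O(|\rk\xi|)$. In this case $\rk\xi$ is the sum of an infinite row of $\bar\xi$, so $|\rk\xi|\leq\|\bar\xi\|_1$. Together with \eqref{eq:theta} this proves \eqref{eq:red2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
Put $a=r/\rk\be\in(0,1]$, $\al_0=\al$ and $\zeta_0=a\be-\al$. From $\|\zeta_0\|^2=2a^2+2-2a(\al,\be)$ we get $\|\zeta_0\|\leq2$ and $0\leq a(\al,\be)\leq2$. So $N_0\leq3$.

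We apply Lemma~\ref{lem:reduction} repeatedly. This gives roots $\al_0,\ldots,\al_m$ of ranks $r_0,\ldots,r_m$, with $\al_m$ terminal, and successive transports $\zeta_s$. Since $1\leq r_s\leq(1-\eta)r_{s-1}$, we have $m=O(\log r)$ and $\sum_s1/r_s\leq1/\eta$. By \eqref{eq:red1}, all $N_s$ are $O(1)$.

We claim that $\|\zeta_m\|_1=O(1)$. We have $\zeta_m=a\be'+b\al_m$ with a real root $\be'$ and $b\in\RR$. If $\rk\be'=0$, then $b=0$ and $\|\be'\|_1\leq\|\be'\|^2=2$. Otherwise all non-zero entries of $\be'$ have the same sign. For a suitable sign, $\zeta=\pm\zeta_m$ is then non-negative outside the support of $\al_m$.

Split this support into the set $P'$ of positions that are alone in their row and the set $P$ of the at most $11$ others. As the rows of $\zeta$ sum to zero, $\zeta\leq0$ on $P'$, and
$$
\|\zeta\|_1\leq2\sum_P|\zeta_{ij}|+2\Bigl|\sum_{P'}\zeta_{ij}\Bigr|,\qquad
\sum_{P'}\zeta_{ij}=\frac{(\al_m,\zeta)}{r_m}-\sum_P\frac{(\al_m)_{ij}}{r_m}\,\zeta_{ij}.
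$$
All terms on the right hand sides are $O(N_m)$, which proves the claim.

Put $X_s=1+\|\zeta_s\|_1$. By \eqref{eq:red2} there is a constant $C'$ with
$$X_{s-1}\leq X_s+C'\min\{X_s,\sqrt{r_{s-1}/r_s}\,\}.$$
Let $L=\sqrt{\log r}$. At most $L$ of the ratios $r_{s-1}/r_s$ exceed $e^L$. For these we use the first term of the minimum, and for the others the second. We obtain
$$X_0\leq(1+C')^L\bigl(X_m+C'me^{L/2}\bigr).$$
Since $X_m=O(1)$ and $m=O(L^2)$, the proposition follows.
\end{proof}

\section{Two families of examples}\label{sect:examples}

Both constructions raise the weights one at a time. The following lemma does this without creating summands of small rank. For $\Hh=\coh\XX$ the idea is taken from the proof of \cite[Theorem~6.7]{BKL}. We write $E^\perp$ for the category of sheaves $X$ with $\Hom(E,X)=0=\Ext^1(E,X)$.

\begin{lem}\label{lem:enlarge}
Let $\Hh$ be $\coh\XX$ or $\Oo(\vc)^\perp$, and let $S=S_{ij}$ belong to $\Hh$. Let $M$ be a bundle that is a tilting object of $\Hh\cap S^\perp$. Then there is an indecomposable bundle $X$ of rank at least $r(M)$ such that $M\oplus X$ is a tilting object of $\Hh$.
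\end{lem}

\begin{proof}
Since $M$ is a bundle, $\Ext^1(M,S)=0$, so $M\oplus S$ is tilting in $\Hh$. The line bundle $\Oo(j\vx_i)$ lies in $\Hh\cap S^\perp$, and its class is therefore a combination of the classes of summands of $M$. As $\eul{\Oo(j\vx_i),S}=1$, we get $\Hom(M,S)\neq0$. The minimal right $\add M$-approximation $M'\to S$ is thus surjective. By Section~\ref{ssect:huebner} its kernel $X$ is an indecomposable complement of $M$, and $\rk X=\rk M'\geq r(M)$.
\end{proof}

\subsection{Examples on a fixed line}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}, lower bounds]
Since $\chi_\XX\leq0$, there are integers $1\leq q_i\leq p_i$ such that those with $q_i\geq2$ form a tubular weight type. If $\XX$ is wild and not all weights equal two, we can arrange that $2\leq q_i<p_i$ for some $i$. For $t=3$ this is automatic. For $t\geq4$ we take type $(2,2,2,2)$ and include a point of largest weight.

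The category perpendicular to all $S_{ij}$ with $1\leq j\leq p_i-q_i$ is $\coh\YY$ for a tubular line $\YY$ with weights $q_i$, see \cite[Section~9]{GL91}. It is reached by passing repeatedly to the perpendicular category of one simple sheaf, and its inclusion into $\coh\XX$ is exact and preserves the rank. Its $q_i$ simple objects at the $i$-th point have lengths $p_i-q_i+1,1,\ldots,1$ in $\coh\XX$.

Choose a tilting bundle $\bigoplus_aT_a$ on $\YY$ with $\delta_a=\deg_\YY T_a>0$ for all $a$. By \cite[Proposition~6.9 and its proof]{BKL}, powers of a tubular mutation yield tilting bundles $\bigoplus_aT_a(r)$ on $\YY$, $r\geq1$, with
$$[T_a(r)]=[T_a]+r\delta_a\bz$$
for a fixed class $\bz$ of positive rank. By Lemma~\ref{lem:enlarge} these extend to tilting bundles on $\XX$ whose summands all have rank at least $r$. So it suffices to compare the slopes $\mu T_a(r)$, formed on $\XX$.

These slopes are not all equal, because the classes $[T_a(r)]$ span $\mathrm{K}_0(\YY)$, which contains a class of rank zero and positive degree on $\XX$. They are fractions with denominators $O(r)$. Hence $r^2W_\XX(r)$ is bounded away from zero.

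Now assume $2\leq q_i<p_i$ for some $i$, and put $\psi=\deg_\XX-\mu(\bz)\rk$. Then
$$
r\bigl(\mu T_a(r)-\mu(\bz)\bigr)\longrightarrow\frac{\psi(T_a)}{\delta_a\rk\bz}\qquad(r\to\infty).
$$
If these limits were all equal, $\psi$ would be a multiple of $\deg_\YY$ on $\mathrm{K}_0(\YY)$. This is impossible, since the simple objects of $\coh\YY$ at the $i$-th point have rank zero and equal degrees on $\YY$, but not equal degrees on $\XX$. Hence $rW_\XX(r)$ is bounded away from zero for large $r$.
\end{proof}

\subsection{Star quivers}
For varying weights we work in $\Oo(\vc)^\perp$. The line bundles $\Oo(\vx)$ with $0\leq\vx<\vc$ form a tilting object of this category. They are projective in it, because they embed into $\Oo(\vc)$ and $\coh\XX$ is hereditary. So $\Oo(\vc)^\perp$ is the category of representations of the star $Q$ with all arrows pointing towards the centre. Every star occurs in this way.

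A sheaf $X$ corresponds to the spaces $U_{ij}=\Hom(\Oo(j\vx_i),X)$, where $U_{i0}=U$ is the central space. Put $U_{ip_i}=0$. Checking on projectives we find
\begin{equation}\label{eq:star}
\begin{gathered}
\rk X=\dim U,\qquad m_{ij}(X)=\dim U_{ij}-\dim U_{i,j+1},\\
\frac{\deg X}{\bp}=\sum_i\frac1{p_i}\sum_{j\geq1}\dim U_{ij}.
\end{gathered}
\end{equation}
We use two operations on tilting representations $M$ with $r(M)\geq2$.

\emph{Padding an arm.} Insert a new vertex between the centre and the $i$-th arm, and place there a copy of $U$ with the identity map. We allow the arm to be empty, in which case a new arm is created. This identifies the representations of $Q$ with those representations of the larger star that lie in $S_{i1}^\perp$. By Lemma~\ref{lem:enlarge} we complete $M$ to a tilting representation of the larger star without changing $r(M)$. For each old summand, the $i$-th row of the array acquires a leading zero. Here the row of an empty arm has the rank as its only entry.

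\emph{The Coxeter functor $\Phi$.} This is the Auslander-Reiten translation for representations of $Q$. Indecomposable projectives have rank one, so $M$ has no projective summand, and $\Phi M$ is again tilting. Reflecting the dimension vector first at the centre and then along the arms, we get for each summand $X$ of $M$
\begin{equation}\label{eq:coxeter}
\rk\Phi X=(t-1)\rk X-\sum_im_{i0}(X),\qquad m_{i0}(\Phi X)=m_{i1}(X).
\end{equation}

\begin{lem}\label{lem:complete}
Each tilting object $M$ of $\Oo(\vc)^\perp$ with $r(M)\geq2$ is a summand of a tilting bundle $T$ on $\XX$ with $r(T)\geq r(M)/2$.
\end{lem}

\begin{proof}
Following Bongartz \cite{Bo}, form the universal extension $0\to\Oo(\vc)\to X\to M^a\to0$. Then $M\oplus X$ has no self-extensions and generates $\coh\XX$ homologically. So $M$ has an indecomposable complement $Y$. By Section~\ref{ssect:huebner} the second complement $Y^*$ satisfies $\rk Y+\rk Y^*\geq r(M)$. Take the one of larger rank.
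\end{proof}

\subsection{Examples with growing weights}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}, lower bound]
Let $h\geq1$. Put $t_s=100^{s+1}$ for $0\leq s<3h$, and let $t_{3h}$ be any integer that is at least $100^{3h+1}$. Put $b_0=t_0$, $b_s=t_s-t_{s-1}$ and $P_s=t_1\cdots t_s$.

\emph{Step 1: the construction.} We define tilting representations $M_s$ of stars $Q_s$ with $t_s$ arms, for $0\leq s\leq3h$. Each $Q_s$ comes with a set $I_s$ of $b_s$ arms of length one.

The star $Q_0$ has $100$ arms of length one, and $I_0$ consists of all of them. Let $M_0$ be the inverse Coxeter transform of the projective generator. Its summands have ranks $98$ and $99$. Their classes form a basis, and the linear forms $\rk$ and $\sum_im_{i0}$ are independent. So we can choose summands $E_0$ and $F_0$ on which $(\sum_im_{i0})/\rk$ takes different values.

To pass from $M_{s-1}$ to $M_s$, we pad once each arm of $Q_{s-1}$ outside a set $J_s$. We then create $b_s$ new arms by padding, and these form $I_s$. Finally we apply $\Phi$. The sets $J_s$ are given by
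$$
J_{s+1}=I_s,\qquad J_{s+2}=I_{s+1},\qquad J_{s+3}=I_s\cup I_{s+1}\qquad(s=0,3,6,\ldots).
$$
Let $E_s$ and $F_s$ be the summands of $M_s$ that arise from $E_0$ and $F_0$. By \eqref{eq:coxeter},
\begin{equation}\label{eq:rec}
\rk E_s=(t_s-1)\rk E_{s-1}-\sum_{i\in J_s}m_{i0}(E_{s-1}),
\end{equation}
and
\begin{equation}\label{eq:top}
m_{i0}(E_s)=\begin{cases}
\rk E_{s-1}&\text{if }i\in I_s,\\
m_{i0}(E_{s-1})&\text{if }i\notin I_s\cup J_s,\\
\rk E_{s-1}-m_{i0}(E_{s-1})&\text{if $i\in J_s$ has length one.}
\end{cases}
\end{equation}
The same formulas hold for $F_s$.

\emph{Step 2: the ranks.} We show by induction that
\begin{equation}\label{eq:ranks}
r(M_s)\geq2\cdot0.97^sP_s,\qquad\rk E_s\leq100P_s,\qquad\rk F_s\leq100P_s .
\end{equation}
In particular $r(M_s)\geq2$, as the construction requires. The upper bounds follow from \eqref{eq:rec}. For the lower bound, consider the tilting representation obtained from $M_{s-1}$ after all paddings. Let $E$ be the padded copy of $E_{s-1}$, and let $X$ be any indecomposable summand. We have $\sum_i(\pi_E)_{i0}\leq|J_s|\leq t_{s-1}$, and $\|\pi_X-\pi_E\|\leq1$ by Lemma~\ref{lem:close}(i). Hence \eqref{eq:coxeter} gives
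$$
\frac{\rk\Phi X}{\rk X}\geq t_s-1-t_{s-1}-\sqrt{t_s}\geq0.97\,t_s .
$$

\emph{Step 3: a determinant.} Put $\br_s=(\rk E_s,\rk F_s)$, and define $\br_{-1}$ by $b_0\br_{-1}=\sum_i(m_{i0}(E_0),m_{i0}(F_0))$. Let $D_s=\det(\br_{s-1},\br_s)$. By the choice of $E_0$ and $F_0$, the number $b_0D_0$ is a non-zero integer. Formulas \eqref{eq:rec} and \eqref{eq:top} yield
\begin{align*}
\br_1&=(t_1-1)\br_0-b_0\br_{-1},\\
\br_2&=(t_2-1)\br_1-b_1\br_0,\\
\br_3&=(t_3-1)\br_2-b_0(\br_0-\br_{-1})-b_1(\br_1-\br_0).
\end{align*}
From the first two equations we get
\begin{gather*}
\det(\br_1,\br_2)=b_0b_1D_0,\qquad\det(\br_0,\br_2)=(t_2-1)b_0D_0,\\
\det(\br_{-1},\br_2)=\bigl((t_1-1)(t_2-1)-b_1\bigr)D_0 .
\end{gather*}
The third equation then gives
$$
D_3=-b_0D_0\bigl[(t_2-1)(t_1+b_1-b_0-1)-b_1(b_1+1)\bigr].
$$
We have $t_2=100t_1$, $b_1=0.99t_1$, $b_0\leq0.01t_1$ and $t_1\geq10^4$, so the bracket is at least $1.96\,t_1t_2$. Since $b_3\geq0.99t_3$, it follows that $b_3|D_3|\geq1.9\,t_1t_2t_3\,b_0|D_0|$. The same computation applies when all indices are raised by a multiple of three. Therefore
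\begin{equation}\label{eq:growth}
b_{3h}|D_{3h}|\geq1.9^hP_{3h}.
\end{equation}

\emph{Step 4: the slopes.} Let $s=3h$. By \eqref{eq:star} and \eqref{eq:top}, each arm in $I_s$ contributes $(1-a)/2$ to $\mu E_s/\bp$, where $a=\rk E_{s-1}/\rk E_s$. After one more padding it would contribute $(2-a)/3$. Padding all arms in $I_s$ thus changes the normalized difference $(\mu F_s-\mu E_s)/\bp$ by an amount of absolute value
$$
\frac{b_s|D_s|}{6\rk E_s\rk F_s}\geq\frac{1.9^h}{6\cdot10^4P_s},
$$
where we used \eqref{eq:ranks} and \eqref{eq:growth}. So either before or after this padding, the normalized difference has at least half this size. Applying Lemma~\ref{lem:complete}, we obtain a weighted projective line and a tilting bundle $T$ on it with
$$
r(T)\geq0.97^{3h}P_{3h},\qquad\frac{\width(T)}{\bp}\geq\frac{1.9^h}{12\cdot10^4P_{3h}} .
$$

\emph{Step 5: the choice of parameters.} Given a large $r$, let $h$ be maximal such that $0.97^{3h}P_{3h}\leq r$ for $t_{3h}=100^{3h+1}$. For this choice $\log P_{3h}$ grows quadratically in $h$, so $h\geq c\sqrt{\log r}$ with an absolute constant $c>0$. Now increase $t_{3h}$ until $r\leq0.97^{3h}P_{3h}\leq2r$. As $1.9\cdot0.97^3>1.7$, we obtain
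$$
W(r)\geq\frac{1.7^h}{24\cdot10^4\,r}.
$$
This completes the proof of Theorem~\ref{thm:uniform}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKL} M.~Barot, D.~Kussin and H.~Lenzing, \emph{Extremal properties for concealed-canonical algebras}, Colloq. Math. \textbf{130} (2013), 183--219. Statement numbers refer to arXiv:1208.3761.

\bibitem{BH} H.~U. Boden and Y.~Hu, \emph{Variations of moduli of parabolic bundles}, Math. Ann. \textbf{301} (1995), 539--559.

\bibitem{Bo} K.~Bongartz, \emph{Tilted algebras}, Lecture Notes in Math. \textbf{903}, Springer, 1981, 26--38.

\bibitem{CB03} W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.

\bibitem{CB10} W.~Crawley-Boevey, \emph{Kac's theorem for weighted projective lines}, J. Eur. Math. Soc. \textbf{12} (2010), 1331--1345; arXiv:math/0512078.

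\bibitem{GL87} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

\bibitem{GL91} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

\bibitem{HU} D.~Happel and L.~Unger, \emph{Almost complete tilting modules}, Proc. Amer. Math. Soc. \textbf{107} (1989), 603--610.

\bibitem{Hu} T.~H\"ubner, \emph{Exzeptionelle Vektorb\"undel und Reflektionen an Kippgarben \"uber projektiven gewichteten Kurven}, Dissertation, Universit\"at Paderborn, 1996.

\bibitem{Ka} N.~M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. \textbf{139}, Princeton University Press, 1996.

\bibitem{Os} T.~Oshima, \emph{Classification of Fuchsian systems and their connection problem}, arXiv:0811.2916.

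\bibitem{Ri} C.~M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. \textbf{1099}, Springer, 1984.

\end{thebibliography}

\end{document}
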